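# A short proof, and a correction, of the null limit of the empirical likelihood goodness-of-fit test in multiresponse regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Van Keilegom (2009, Theorem 3.1) state that an integrated empirical likelihood ratio for testing parametric and semi-parametric regression models is asymptotically normal. We derive the null behaviour of this statistic under their assumptions by a short, self-contained argument. The proof uses one deterministic inequality and the fact that, given the covariates, distant kernel windows are independent. No limit theory for U-statistics or martingales is needed. The argument also shows that the theorem is false as printed: two centring terms are missing, and the variance contains a superfluous factor. We prove the corrected statement, recover the original conclusion when the two terms are negligible, and show by counterexamples that neither can be omitted.

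*Keywords:* empirical likelihood; goodness of fit; kernel estimation; local dependence; nuisance function

## 1. Introduction

Let $(X_i,Y_i)$, $i=1,\dots,n$, be independent copies of a pair in $\mathbb R^d\times\mathbb R^k$, where the covariate has density $f$. Write $m(x)=E(Y_i\mid X_i=x)$, $\Sigma(x)=\operatorname{Var}(Y_i\mid X_i=x)$ and $\epsilon_i=Y_i-m(X_i)$. The hypothesis to be tested is

$$H_0:\ m(\cdot)=m(\cdot,\theta_0,g_0)\quad\text{for some }\theta_0\in\Theta,\ g_0\in\mathcal G,\tag{1.1}$$

where $\Theta$ is finite-dimensional and $\mathcal G$ is a class of functions. Chen and Van Keilegom (2009), henceforth CVK, test it with a statistic $\Lambda_n$ that integrates local empirical likelihood (EL) ratios at bandwidths of order $h$. Their main theorem asserts that under $H_0$

$$h^{-d/2}(\Lambda_n-k)\xrightarrow{d}\mathcal N(0,\sigma^2).\tag{1.2}$$

The aim of this paper is to obtain the null limit of $\Lambda_n$ simply and in the generality of CVK. Statement (1.2) itself cannot be proved in that generality, because it is false. It fails for a linear regression when $d\ge4$, and for a variable selection model when $d=2$, although all the assumptions of CVK hold. We prove instead, under those assumptions, an expansion with two further explicit terms. It reduces to (1.2) when these terms are negligible.

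Kernel tests of regression models were developed by Härdle and Mammen (1993) and Fan and Li (1996), among others. EL versions are due to Chen, Härdle and Li (2003), Tripathi and Kitamura (2003) and Fan and Zhang (2004). The usual analysis reduces the statistic to a degenerate U-statistic and applies a theorem of Hall (1984) or de Jong (1987). CVK follow this route, and theirs is the only argument for (1.2) that we know of. It bounds the Lagrange multiplier, expands the multiplier, expands the likelihood ratio, and estimates several remainders. The proofs of five of its lemmas are deferred to a technical report, which we have not consulted.

Our proof has two ingredients. First, we evaluate the concave dual of the EL problem at one explicit point and bound the error by the squared gradient there. This removes the stochastic analysis of the multiplier. Second, given the covariates, each oracle quantity to be integrated is a random field with dependence range of order $h$. A single moment inequality for such fields disposes of the cubic terms and of the estimation of $\theta$. It also reduces asymptotic normality to Lyapunov's theorem.

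These tools have earlier sources. The duality is from Owen (1990), the form of the cubic expansion is familiar from DiCiccio, Hall and Romano (1991), and the gradient bound is standard (Boyd and Vandenberghe (2004), Section 9.1.2). Blocking goes back to Bernstein (1927). Local dependence has been used for integrals of kernel estimators by Beirlant and Mason (1995), Giné, Mason and Zaitsev (2003), Lee, Song and Whang (2013) and Owusu (2026). Those authors create independence by Poissonization, whereas here conditioning suffices.

Section 2 defines the statistic and Section 3 states the results. Section 4 contains the counterexamples and a semi-parametric application. The assumptions and the proof of the theorem are in Section 5.

## 2. The test statistic

Let $K$ be a kernel on $\mathbb R^d$ and $K_t(u)=t^{-d}K(u/t)$. The $l$th response is smoothed with bandwidth $h_l$, where $h_l/h\to\beta_l$. Put $N=nh^d$ and

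$$A_i(x)=(h^d/n)^{1/2}\operatorname{diag}\{K_{h_l}(x-X_i)\}_{l=1}^k,\qquad \tilde m(x,\theta,g)=\Big(\sum_iA_i(x)\Big)^{-1}\sum_iA_i(x)\,m(X_i,\theta,g).$$

For vectors $q_1,\dots,q_n\in\mathbb R^k$, the log EL ratio is

$$\ell(q_1,\dots,q_n)=\inf\Big\{-2\sum_i\log(np_i):\ p_i\ge0,\ \sum_ip_i=1,\ \sum_ip_iq_i=0\Big\}.$$

It is unchanged when one invertible matrix is applied to all the $q_i$. Given estimators $\hat\theta,\hat g$ and a weight function $\pi$ supported in a compact set $S$, the statistic of CVK is

$$\Lambda_n=\int\ell(x)\pi(x)\,dx,\qquad \ell(x)=\ell\Big(\big[A_i(x)\{Y_i-\tilde m(x,\hat\theta,\hat g)\}\big]_{i=1}^n\Big).$$

We use the invariance to standardize exactly. Write $E_X$ for expectation given the design $X_1,\dots,X_n$, and $\tilde m(x)=\tilde m(x,\theta_0,g_0)$. Suppressing the argument $x$, set

$$W=\sum_iA_i\,E_X\{(Y_i-\tilde m)(Y_i-\tilde m)^{\rm T}\}A_i,\qquad a_i=W^{-1/2}A_i,\qquad q_i=a_i(Y_i-\tilde m).$$

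The matrices $\sum_iA_i$ and $W$ are invertible throughout $S$ with probability tending to one (Lemma 5.3). We have $q_i=a_i\epsilon_i+\mu_i$ with $\mu_i=a_i\{m(X_i)-\tilde m\}$, and $\sum_i\mu_i=0$ by the definition of $\tilde m$. Therefore

$$Z:=\sum_iq_i=\sum_ia_i\epsilon_i,\qquad \sum_iE_Xq_iq_i^{\rm T}=I,\qquad E_X|Z|^2=k-\sum_i|\mu_i|^2.\tag{2.1}$$

Here $|\cdot|$ is the Euclidean norm of a vector, matrix or tensor. The estimation of $g$ enters through

$$\delta(x)=\sum_ia_i(x)\{m(X_i,\theta_0,\hat g)-m(X_i)\}.$$

With $\langle v,w\rangle=\int v^{\rm T}w\,\pi\,dx$ and $\|v\|_\pi^2=\langle v,v\rangle$, the two centring terms are

$$B_n=\sum_i\|\mu_i\|_\pi^2,\qquad D_n=\|\delta\|_\pi^2-2\langle Z,\delta\rangle.$$

## 3. Main results

Let $\mathbf K(u)=\operatorname{diag}\{K_{\beta_l}(u)\}$, and let $\nabla m$ be the $k\times d$ Jacobian of $m$. Define

$$V(x,u)=f(x)\int\mathbf K(v)\Sigma(x)\mathbf K(v+u)\,dv,\qquad V(x)=V(x,0),$$

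$$\sigma^2=2\iint\big|V(x)^{-1/2}V(x,u)V(x)^{-1/2}\big|^2\pi^2(x)\,du\,dx,$$

$$B=\iint\big|V(x)^{-1/2}\mathbf K(u)\nabla m(x)u\big|^2f(x)\pi(x)\,du\,dx.$$

Then $\sigma^2>0$, and $B>0$ unless $\nabla m$ vanishes $\pi$-almost everywhere.

**Theorem 3.1.** *Assume $H_0$ and conditions (A.1)–(A.6), (B.1) and (B.2) of Section 5. Then*

$$\Lambda_n=k-B_n+D_n+h^{d/2}G_n+o_p\big(h^{d/2}+h^{d/4}\|\delta\|_\pi\big),\tag{3.1}$$

*where*

$$G_n=h^{-d/2}\big(\|Z\|_\pi^2-E_X\|Z\|_\pi^2\big)\xrightarrow{d}\mathcal N(0,\sigma^2),\qquad B_n=h^2\{B+o_p(1)\}.$$

Slutsky's theorem gives the following consequence.

**Corollary 3.2.** *Assume the conditions of Theorem 3.1.*

(i) *If $\|\delta\|_\pi=O_p(h^{d/4})$, then $h^{-d/2}(\Lambda_n-k+B_n-D_n)\xrightarrow{d}\mathcal N(0,\sigma^2)$.*

(ii) *Suppose that*

$$\|\delta\|_\pi^2=o_p(h^{d/2})\quad\text{and}\quad\langle Z,\delta\rangle=o_p(h^{d/2}),\tag{3.2}$$

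*as is the case in every parametric model, where $\delta=0$. Then $h^{-d/2}(\Lambda_n-k+B_n)\xrightarrow{d}\mathcal N(0,\sigma^2)$ in every dimension. Hence (1.2) holds whenever $B_n=o_p(h^{d/2})$, and in particular for $d\le3$. If $B>0$, it holds only for $d\le3$.*

**Remark 3.1 (Variance).** Write $\Sigma=(\sigma_{lj})$ and $fV^{-1}=(\gamma_{lj})$. Expanding the square gives

$$\sigma^2=2\sum_{l_1,l_2,j_1,j_2}\omega_{l_1,l_2,j_1,j_2}\int\gamma_{l_1j_1}\gamma_{l_2j_2}\sigma_{l_1l_2}\sigma_{j_1j_2}\pi^2\,dx,$$

where $\omega_{l_1,l_2,j_1,j_2}=\int(K_{\beta_{l_1}}*K_{\beta_{l_2}})(K_{\beta_{j_1}}*K_{\beta_{j_2}})\,du$. A change of variables shows that this is the $\omega$ of CVK. Their variance has an additional factor $\beta_{l_2}^{-d}$, which is already contained in $\omega$. When all $\beta_l=1$, both formulas equal $2k\int(K*K)^2\,(\int K^2)^{-2}\int\pi^2$.

**Remark 3.2 (Nuisance function).** Counterparts of both bounds in (3.2) are asserted in the proof of Lemma 6.6 of CVK, but they do not follow from the assumptions. In particular, the counterpart of $\|\delta\|_\pi^2$ is said there to be $o_p(N^{-1}\log^2n)$. Condition (B.1) gives this order only before the integral is multiplied by $N$.

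**Remark 3.3 (Dimension).** The term $B_n$ comes from studentization. The variation of $m$ within a window cancels from $\sum_iq_i$, but not from $\sum_iq_iq_i^{\rm T}$. A higher-order kernel does not remove it. A restriction to $d\le3$ also accompanies the simplest centring in Tripathi and Kitamura (2003). We make no claim about the bootstrap calibration of CVK.

## 4. Examples

In the first two examples $k=1$, $X_i$ is uniform on $[0,1]^d$, and $\epsilon_i$ is standard normal and independent of $X_i$. The weight $\pi$ is the uniform density on $S=[1/4,3/4]^d$. We take $h_1=h=n^{-1/(d+4)}$ and $K(u)=\prod_j\varphi(u_j)$, where $\varphi$ is a smooth symmetric probability density supported in $[-1,1]$. For $d<8$, these choices satisfy all the conditions of CVK on the kernel, bandwidth, design and errors.

### 4.1. Linear regression

Let $m(x,\theta)=\theta+x_1$, and let $\hat\theta$ be the average of the $Y_i-X_{i1}$. There is no nuisance function, and every assumption of CVK holds for $d<8$. Here $B=\int u_1^2K^2/\int K^2>0$. By Theorem 3.1, $h^{-d/2}(\Lambda_n-1)$ converges to $\mathcal N(-B,\sigma^2)$ when $d=4$, and to $-\infty$ in probability when $d=5,6,7$. Thus (1.2) fails.

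### 4.2. Selection of variables

Let $d=2$, so that $h=n^{-1/6}$ and $N=n^{2/3}$. Let $m(x,\theta,g)=g(x_1)$ and $\hat\theta=\theta_0$. Choose a smooth $g_0$ with compact support in $(0,1)$ and $g_0(t)=t^2$ on $[1/8,7/8]$. Estimate it by the kernel estimator

$$\hat g(t)=\frac1{nb}\sum_j\varphi\Big(\frac{t-X_{j1}}b\Big)Y_j,\qquad b=n^{-2/11}.$$

Then $E\hat g=\varphi_b*g_0=g_0+O(b^2)$ uniformly. Lemma 5.2, applied in dimension one with bandwidth $b$ and $p=6$, gives

$$\sup_{[0,1]}|\hat g^{(j)}-E\hat g^{(j)}|=O_p\big\{b^{-j}(\log n/nb)^{1/2}\big\},\qquad j=0,1,2.$$

So the bias is $o(h^2)$ and $\sup|\hat g-g_0|=o_p(N^{-1/2})$. Since $nb^5=n^{1/11}$, the estimator lies in a fixed closed ball $\mathcal G$ of $C^2[0,1]$ with probability tending to one. All the assumptions of CVK therefore hold.

Split $\delta=\delta_0+\delta_1$ according to $\hat g-g_0=(E\hat g-g_0)+(\hat g-E\hat g)$. Near $[1/4,3/4]$, the bias equals $b^2\int t^2\varphi$. By Lemma 5.3, there is a constant $c_*>0$ such that

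$$\|\delta_0\|_\pi^2=Nb^4\{c_*+o_p(1)\}=n^{-2/33}\{c_*+o_p(1)\},\qquad \|\delta_1\|_\pi=O_p(n^{-5/66}\log^{1/2}n)=o_p(n^{-2/33}).$$

Also $\|Z\|_\pi=O_p(1)$, and $\langle Z,\delta_0\rangle=O_p(hn^{-1/33})$ by (5.7). Hence (3.1) gives $\Lambda_n-1=n^{-2/33}\{c_*+o_p(1)\}$. It follows that $h^{-1}(\Lambda_n-1)\to+\infty$ in probability, and (1.2) fails again.

### 4.3. Linear smoothers

Condition (3.2) is easy to check when the fit at $\theta_0$ is linear in the responses.

**Proposition 4.1.** *In addition to the conditions of Theorem 3.1, let $\Sigma$ be bounded. Suppose that, for $X_i$ in a neighbourhood of $S$,*

$$m(X_i,\theta_0,\hat g)-m(X_i)=\tau_i+\sum_jH_{ij}\epsilon_j,$$

*where $\tau_i$ and $H_{ij}$ depend only on the design and satisfy*

$$\max_i|\tau_i|=O_p(\tau),\qquad\max_{i,j}|H_{ij}|=O_p(\kappa/n),\qquad\max_i\sum_j|H_{ij}|=O_p(1).$$

*If $nh^{d/2}\tau^2\to0$ and $h^{d/2}\kappa\to0$, then (3.2) holds.*

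**Proof.** Fix a design for which these bounds hold with a given constant and (5.4) holds. Write $\delta=\delta_0+\delta_1$ with $\delta_0=\sum_ia_i\tau_i$. Then $|\delta_0|\le CN^{1/2}\tau=o(h^{d/4})$, and $\langle Z,\delta_0\rangle=o_p(h^{d/2})$ by (5.7).

Since $E_X|\sum_jH_{ij}\epsilon_j|^2\le C\kappa/n$, Minkowski's inequality gives $E_X\|\delta_1\|_\pi^2\le Ch^d\kappa=o(h^{d/2})$. Finally,

$$\langle Z,\delta_1\rangle=\sum_{t,j}\epsilon_t^{\rm T}M_{tj}\epsilon_j,\qquad M_{tj}=\int a_t^{\rm T}\sum_ia_iH_{ij}\,\pi\,dx,\qquad|M_{tj}|\le Ch^d\kappa/n.$$

The diagonal part of this sum is $O(h^d\kappa)$ in $L^1$. The off-diagonal part is $O(h^d\kappa)$ in $L^2$, by orthogonality. $\square$

The usual orders for a kernel estimator of order $s$ in $d_1$ variables are $\tau=b^s$ and $\kappa=b^{-d_1}$. With these, the conditions read $nh^{d/2}b^{2s}\to0$ and $h^{d/2}/b^{d_1}\to0$. Conditions of this kind are used by Fan and Li (1996).

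## 5. Assumptions and proofs

*Assumptions.* Let $S^+$ be a compact neighbourhood of $S$. Since kernel windows extend beyond $S$, we read the smoothness and moment conditions of CVK as holding on $S^+$.

(A.1) $K$ is even and Lipschitz, vanishes outside $[-1,1]^d$, and has integral one.

(A.2) $h\to0$, $nh^{3d/2}/\log^4n\to\infty$ and $h_l/h\to\beta_l\in(0,\infty)$. The weight $\pi$ is a bounded probability density supported in $S$.

(A.3) $E(|\epsilon_i|^6\mid X_i=x)$ is bounded on $S^+$.

(A.4) $f$ and $\Sigma$ are continuous on $S^+$. On $S$, $f$ is positive and $V$ is positive definite.

(A.5) $\Theta$ is convex, $\hat\theta-\theta_0=O_p(n^{-1/2})$, and $P(\hat\theta\in\Theta,\ \hat g\in\mathcal G)\to1$.

(A.6) $m(x,\theta,g)$ is twice continuously differentiable in $x$ and $\theta$, with derivatives bounded on $S^+\times\Theta\times\mathcal G$.

(B.1) $\max_i|m(X_i,\theta_0,\hat g)-m(X_i)|=o_p(N^{-1/2}\log n)$.

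(B.2) $\max_i|\partial_\theta m(X_i,\theta_0,\hat g)-\partial_\theta m(X_i,\theta_0,g_0)|=o_p(1)$.

All of these are among the assumptions of CVK. They also require the following, which we do not use:

- $K$ is a product kernel of order $r$, $nh^{d+2r}$ converges, and $d<4r$.
- $f$ and $\Sigma$ are twice continuously differentiable, and $\pi$ is Lipschitz on $S$.
- $\max_i|\partial^2_\theta m(X_i,\theta_0,\hat g)|=o_p(n^{1/2})$ and $\sup_S|Em(x,\theta_0,\hat g)-m(x)|=o(h^r)$.

Write $L=\log n$, and let $C$ denote constants free of $n$ and $x$. Condition (A.2) implies

$$\rho:=L^2N^{-1/2}=o(h^{d/4}),\qquad n^{1/3}L^2/N\to0.\tag{5.1}$$

Besides Lyapunov's central limit theorem, we use two classical inequalities for independent centred variables $\xi_1,\dots,\xi_M$. Bernstein's inequality states that $P(|\sum\xi_j|>t)\le2\exp\{-t^2/(2v+2at/3)\}$ if $|\xi_j|\le a$ and $\sum E\xi_j^2\le v$. The inequality of Marcinkiewicz and Zygmund (1937), $\|\sum\xi_j\|_p\le C_p\|(\sum|\xi_j|^2)^{1/2}\|_p$ for $p>1$, implies

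$$\Big\|\sum_j\xi_j\Big\|_p\le C_p\,M^{\max(1/2,\,1/p)}\max_j\|\xi_j\|_p.\tag{5.2}$$

The first lemma is deterministic, and it contains all that we need about empirical likelihood.

**Lemma 5.1.** *For arbitrary $q_1,\dots,q_n\in\mathbb R^k$, let $Z=\sum q_i$ and $U=\sum q_iq_i^{\rm T}-I$. If $|U|\le1/2$ and $|Z|\max|q_i|\le1/20$, then*

$$\Big|\ell(q_1,\dots,q_n)-|Z|^2+Z^{\rm T}UZ-\tfrac23\sum(Z^{\rm T}q_i)^3\Big|\le C\Big(|U|^2|Z|^2+|Z|^4\sum|q_i|^4\Big).$$

**Proof.** The case $Z=0$ is trivial. Otherwise, consider $F(\lambda)=2\sum\log(1+\lambda^{\rm T}q_i)$ on the ball $|\lambda|\le10|Z|$. There $|\lambda^{\rm T}q_i|\le1/2$, so $-\nabla^2F\succeq\frac49I$. Thus $F(\lambda)\le2\lambda^{\rm T}Z-\frac29|\lambda|^2$, which is negative on the boundary. As $F(0)=0$, the maximum is attained at an interior point $\lambda_*$.

The equation $\nabla F(\lambda_*)=0$ makes the weights $1/\{n(1+\lambda_*^{\rm T}q_i)\}$ feasible. They are optimal, because $\log t\le t-1$ gives $\sum\log\{np_i(1+\lambda_*^{\rm T}q_i)\}\le0$ for any feasible $p$. Hence $\ell=F(\lambda_*)$, and strong concavity yields

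$$0\le\ell-F(Z)\le\tfrac98|\nabla F(Z)|^2,\qquad\tfrac12\nabla F(Z)=-UZ+\sum\frac{q_i(Z^{\rm T}q_i)^2}{1+Z^{\rm T}q_i}.$$

Since $(\sum|q_i|^3)^2\le\sum|q_i|^2\sum|q_i|^4\le\frac{3k}2\sum|q_i|^4$, the difference $\ell-F(Z)$ obeys the stated bound. Now insert $2\log(1+t)=2t-t^2+\frac23t^3+O(t^4)$ into $F(Z)$. $\square$

Next comes a standard uniform bound. It uses only that $f$ is bounded near $S$, $h\to0$ and $N\to\infty$. Put $u_i=(x-X_i)/h$.

**Lemma 5.2.** *Let $(X_i,\xi_i)$ be i.i.d., with $E(|\xi_i|^p\mid X_i=x)$ bounded on $S^+$ for some $p\ge2$. Let the functions $\phi_n$ have a common Lipschitz constant and vanish outside a fixed cube. Then $\max_{X_i\in S^+}|\xi_i|\le n^{1/p}$ with probability tending to one, and*

$$\sup_{x\in S}\Big|\sum_i\big[\phi_n(u_i)\xi_i-E\{\phi_n(u_i)\xi_i\}\big]\Big|=O_p\big(\sqrt{NL}+n^{1/p}L\big).$$

**Proof.** Integrability gives $nP(|\xi_1|>n^{1/p},X_1\in S^+)\to0$. We may therefore truncate the $\xi_i$ at $n^{1/p}$, which changes the mean of the sum by at most $CNn^{1/p-1}\le Cn^{1/p}$.

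The truncated terms are bounded by $Cn^{1/p}$ and have total variance at most $CN$. At a fixed $x$, Bernstein's inequality bounds the probability of a deviation $t(\sqrt{NL}+n^{1/p}L)$ by $2n^{-t/C}$ for $t\ge1$. Take $t$ large and apply a union bound over an $n^{-3}$-net of $S$. The centred sum has Lipschitz constant at most $Cn^{3/2}/h\le Cn^{5/2}$, so the bound extends to all of $S$. $\square$

Fix $c>\max_l\beta_l$. The *window* of $x$ is the set of indices $i$ with $|X_i-x|_\infty\le ch$. For large $n$, $A_i(x)=0$ outside the window.

**Lemma 5.3.** *With probability tending to one, the window of every $x\in S$ has at most $CN$ elements. Moreover, in probability and uniformly in $x\in S$, $u\in\mathbb R^d$ and $i$ in the window,*

$$N^{-1/2}\sum_jA_j(x)\to f(x)I,\qquad\sum_jA_j(x)\Sigma(X_j)A_j(x+hu)\to V(x,u),$$

$$h^{-1}\{m(X_i)-\tilde m(x)\}+\nabla m(x)u_i\to0,\qquad W(x)\to V(x),\qquad h^{-2}B_n\to B.$$

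**Proof.** Let $\psi$ be continuous on $S^+$, and let $\phi_n\to\phi$ uniformly, with $\phi_n$ as in Lemma 5.2. That lemma with $p=3$, together with (5.1), gives

$$\sup_{x\in S}\Big|N^{-1}\sum_j\phi_n(u_j)\psi(X_j)-f(x)\psi(x)\int\phi\Big|\xrightarrow{p}0.\tag{5.3}$$

A Lipschitz majorant of the indicator of $[-c,c]^d$ gives the bound on the windows. Since $A_j=N^{-1/2}\operatorname{diag}\{K_{h_l/h}(u_j)\}$, (5.3) gives the first limit, and the second for each fixed $u$. The second is uniform in $u$ because its terms are equi-Lipschitz in $u$ and vanish for $|u|_\infty>2c$.

In the window, $m(X_i)-m(x)=-h\nabla m(x)u_i+O(h^2)$. As $\int uK(u)\,du=0$, (5.3) shows that $\tilde m(x)-m(x)=o_p(h)$, which is the third limit. Consequently $W=\sum_jA_j\Sigma(X_j)A_j+O_p(h^2)\to V$. Substituting the third and fourth limits into $B_n$ and applying (5.3) once more gives the last. $\square$

There are thus sets of designs, of probability tending to one, on which Lemma 5.3 holds deterministically. In all moment calculations below we condition on an arbitrary sequence of designs from these sets, and $\|\cdot\|_p$ is the conditional $L^p$ norm. Limit laws and $O_p$ bounds obtained in this way also hold unconditionally. For such designs the errors are independent and centred, and

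$$|a_i|\le CN^{-1/2},\qquad\sum_i|a_i|\le CN^{1/2},\qquad\sum_i|\mu_i|^2\le Ch^2,\qquad\|q_i\|_6\le CN^{-1/2}.\tag{5.4}$$

Put $U=\sum q_iq_i^{\rm T}-I$, $T=\sum q_i^{\otimes3}$ and $\bar T=E_XT$, and write $T[z]=\sum(z^{\rm T}q_i)^3$ for the associated cubic form. Each sum has at most $CN$ nonzero terms. So (2.1), (5.2) and (5.4) give, uniformly on $S$,

$$\|Z\|_6\le C,\qquad\|U\|_3+|\bar T|\le CN^{-1/2},\qquad\|T-\bar T\|_2+\sum E_X|q_i|^4\le CN^{-1}.\tag{5.5}$$

The last lemma expresses local dependence. Tile $\mathbb R^d$ by cubes of side $3ch$, indexed by $\mathbb Z^d$. The set $S$ meets $O(h^{-d})$ of them.

**Lemma 5.4.** *Let $\zeta(x)$ be a measurable random field with $E_X\zeta(x)=0$ that, given the design, depends only on the errors in the window of $x$. If $\mathcal C$ is a union of $M$ cubes and $p>1$, then*

$$\Big\|\int_{\mathcal C}\zeta\pi\,dx\Big\|_p\le C_p\,M^{\max(1/2,\,1/p)}\,h^d\sup_{x\in S}\|\zeta(x)\|_p.\tag{5.6}$$

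**Proof.** Sort the cubes into $2^d$ classes by the parities of their indices. Points in different cubes of one class have disjoint windows, so the integrals over these cubes are independent. Each has norm at most $Ch^d\sup\|\zeta\|_p$. Apply (5.2) to each class. $\square$

In particular, taking $p=2$, for any $v(x)$ that depends only on the design,

$$\langle Z,v\rangle=O_p\big(h^{d/2}\sup_S|v|\big).\tag{5.7}$$

**Proof of Theorem 3.1.** The limit of $B_n$ is part of Lemma 5.3. By (2.1),

$$\|Z\|_\pi^2=k-B_n+h^{d/2}G_n.\tag{5.8}$$

*Step 1: the quadratic term.* Let $\zeta=|Z|^2-E_X|Z|^2$, so that $G_n=h^{-d/2}\int\zeta\pi\,dx$ and $\|\zeta\|_3\le C$. Since $Z$ is a sum of independent centred vectors,

$$E_X\zeta(x)\zeta(y)=2\big|E_XZ(x)Z(y)^{\rm T}\big|^2+O(N^{-1}),$$

where the error is the sum of the fourth cumulants of the $O(N)$ summands. The left side vanishes when $|x-y|_\infty>2ch$. Substitute $y=x+hu$. By Lemma 5.3 and the continuity of $V$,

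$$E_XZ(x)Z(x+hu)^{\rm T}\to V(x)^{-1/2}V(x,u)V(x)^{-1/2}$$

uniformly over $x,x+hu\in S$. Also $\pi(\cdot+hu)\to\pi$ in $L^1$. Hence $E_XG_n^2\to\sigma^2$.

Let $J=\lceil h^{-1/2}\rceil$, and discard the cubes whose index has a coordinate divisible by $J$. Only $O(h^{-d}/J)$ of them meet $S$. By (5.6) with $p=2$, their contribution to $G_n$ has $L^2$ norm $O(J^{-1/2})$.

The remaining cubes that meet $S$ form $O\{(Jh)^{-d}\}$ blocks, each of at most $J^d$ cubes. The blocks are at distance at least $3ch$ from each other, so their contributions to $G_n$ are independent. By (5.6) with $p=3$, each contribution has third absolute moment $O\{(Jh)^{3d/2}\}$. These moments sum to $O\{(Jh)^{d/2}\}\to0$. Lyapunov's theorem gives $G_n\xrightarrow{d}\mathcal N(0,\sigma^2)$.

*Step 2: the cubic terms.* Let $R=-Z^{\rm T}UZ+\frac23\bar T[Z]$. Both terms are products of three sums of independent centred variables. Only triples of equal indices contribute to their means, so $|E_XR|\le C/N$. Hölder's inequality and (5.5) give $\|R\|_{3/2}\le CN^{-1/2}$. By (5.6) with $p=3/2$, and then (5.1),

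$$\int R\pi\,dx=O_p\big(N^{-1}+h^{d/3}N^{-1/2}\big)=o_p(h^{d/2}).\tag{5.9}$$

*Step 3: estimation of $\theta$.* Let $\delta'=\sum_ia_i\{m(X_i,\hat\theta,\hat g)-m(X_i,\theta_0,\hat g)\}$. By Taylor's formula, (A.5), (A.6) and (B.2), uniformly on $S$,

$$\delta'=v\,(\hat\theta-\theta_0)+o_p(h^{d/2}),\qquad v=\sum_ia_i\,\partial_\theta m(X_i,\theta_0,g_0),\qquad|v|\le CN^{1/2}.$$

Apply (5.7) to the columns of $v$, and use $\|Z\|_\pi=O_p(1)$ for the remainder. This gives

$$\sup_S|\delta'|=O_p(h^{d/2}),\qquad\langle Z,\delta'\rangle=o_p(h^{d/2}).\tag{5.10}$$

*Step 4: the likelihood ratio.* Put $\Delta=\tilde m(x,\hat\theta,\hat g)-\tilde m(x)$, $\hat q_i=q_i-a_i\Delta$ and $\hat\delta=\delta+\delta'$. Then $\ell(x)=\ell(\hat q_1,\dots,\hat q_n)$. Define $\hat Z,\hat U,\hat T$ from the $\hat q_i$ as $Z,U,T$ were defined from the $q_i$. We have $\hat\delta=(\sum a_i)\Delta$, so $\hat Z=Z-\hat\delta$, and Lemma 5.3 gives $|\Delta|\le CN^{-1/2}|\hat\delta|$.

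With probability tending to one, for all $x\in S$,

$$|\hat\delta|\le L,\qquad|Z|\le L,\qquad\max_i|q_i|\le Cn^{1/6}N^{-1/2},\qquad|U|\le1/4.$$

The first bound follows from (B.1) and (5.10). The next two follow from Lemma 5.2 with $p=6$, applied to $\epsilon_i$. For the last, Lemma 5.2 with $p=3$ shows that $\sum A_i\epsilon_i\epsilon_i^{\rm T}A_i\to V$ uniformly. The $\mu_i$ change $\sum q_iq_i^{\rm T}$ by only $O_p(h)$, by (5.4) and the Cauchy–Schwarz inequality.

On this event, $\sum|q_i|^2\le C$ and $|\hat q_i-q_i|\le CN^{-1}|\hat\delta|\le CL/N$, and only $CN$ indices are involved. Therefore

$$|\hat U-U|\le CN^{-1/2}|\hat\delta|,\qquad|\hat T-T|\le CL/N,\qquad\sum|\hat q_i|^4\le8\sum|q_i|^4+C/N.$$

By (5.1), the $\hat q_i$ satisfy the hypotheses of Lemma 5.1 for all $x\in S$ once $n$ is large. The displayed bounds and (5.5) also give

$$|\hat Z^{\rm T}\hat U\hat Z-Z^{\rm T}UZ|\le C\big(L^2N^{-1/2}+L|U|\big)|\hat\delta|,$$

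$$|\hat T[\hat Z]-\bar T[Z]|\le C\big(L^3|T-\bar T|+L^4/N+L^2N^{-1/2}|\hat\delta|\big).$$

Lemma 5.1 now yields

$$\big|\ell(x)-|Z-\hat\delta|^2-R\big|\le CL^2\big(N^{-1/2}+|U|\big)|\hat\delta|+CL^4\Big(N^{-1}+|U|^2+|T-\bar T|+\sum|q_i|^4\Big).$$

Integrate against $\pi$. By (5.5) and the inequalities of Markov and Cauchy–Schwarz, the right side contributes $O_p(\rho\|\hat\delta\|_\pi+\rho^2)$. With (5.1), (5.9) and (5.10), we obtain

$$\Lambda_n=\|Z-\delta-\delta'\|_\pi^2+o_p\big(h^{d/2}+h^{d/4}\|\delta\|_\pi\big).$$

Finally, (5.10) shows that

$$\|Z-\delta-\delta'\|_\pi^2=\|Z\|_\pi^2+D_n+O_p\big(h^{d/2}\|\delta\|_\pi\big)+o_p(h^{d/2}).$$

Together with (5.8), this proves (3.1). $\square$

## References

Beirlant, J. and Mason, D.M. (1995). On the asymptotic normality of $L_p$-norms of empirical functionals. *Math. Methods Statist.* **4** 1–19.

Bernstein, S. (1927). Sur l'extension du théorème limite du calcul des probabilités aux sommes de quantités dépendantes. *Math. Ann.* **97** 1–59.

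Boyd, S. and Vandenberghe, L. (2004). *Convex Optimization*. Cambridge Univ. Press.

Chen, S.X., Härdle, W. and Li, M. (2003). An empirical likelihood goodness-of-fit test for time series. *J. R. Stat. Soc. Ser. B* **65** 663–678.

Chen, S.X. and Van Keilegom, I. (2009). A goodness-of-fit test for parametric and semi-parametric models in multiresponse regression. *Bernoulli* **15** 955–976. arXiv:1001.1667.

de Jong, P. (1987). A central limit theorem for generalized quadratic forms. *Probab. Theory Related Fields* **75** 261–277.

DiCiccio, T., Hall, P. and Romano, J. (1991). Empirical likelihood is Bartlett-correctable. *Ann. Statist.* **19** 1053–1061.

Fan, J. and Zhang, J. (2004). Sieve empirical likelihood ratio tests for nonparametric functions. *Ann. Statist.* **32** 1858–1907.

Fan, Y. and Li, Q. (1996). Consistent model specification tests: omitted variables and semiparametric functional forms. *Econometrica* **64** 865–890.

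Giné, E., Mason, D.M. and Zaitsev, A.Yu. (2003). The $L_1$-norm density estimator process. *Ann. Probab.* **31** 719–768.

Hall, P. (1984). Central limit theorem for integrated square error of multivariate nonparametric density estimators. *J. Multivariate Anal.* **14** 1–16.

Härdle, W. and Mammen, E. (1993). Comparing nonparametric versus parametric regression fits. *Ann. Statist.* **21** 1926–1947.

Lee, S., Song, K. and Whang, Y.-J. (2013). Testing functional inequalities. *J. Econometrics* **172** 14–32.

Marcinkiewicz, J. and Zygmund, A. (1937). Sur les fonctions indépendantes. *Fund. Math.* **29** 60–90.

Owen, A. (1990). Empirical likelihood ratio confidence regions. *Ann. Statist.* **18** 90–120.

Owusu, J. (2026). Asymptotic theory of integrated pairwise-difference functionals of kernel estimators, with applications to treatment effect heterogeneity. arXiv:2611.10383.

Tripathi, G. and Kitamura, Y. (2003). Testing conditional moment restrictions. *Ann. Statist.* **31** 2059–2095.
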